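\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand\yd{\mathcal{YD}}
\newcommand\g{\mathfrak g}
\newcommand\FP{\mathrm{FP}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}

\title{Gorenstein and smooth pointed Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Hopf algebra of type $\FP_\infty$ and of finite Gorenstein dimension has finite cohomological dimension, unless its bar resolution contains essential syzygies of linear length in every degree. We then use Lyndon words to exclude such syzygies for pointed Hopf algebras away from roots of unity. This covers all connected Hopf algebras in characteristic zero, and the conclusion also holds for all enveloping algebras in any characteristic. We obtain an infinite-dimensional theorem of Larson-Radford type, with no noetherian or growth assumption. It follows that if one of these Hopf algebras is monoidally equivalent to a smooth Hopf algebra, then it is smooth, of the same dimension.
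\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the finiteness of the cohomological dimension $\cd(A)$ of a Hopf algebra $A$. It originates in the following question of Bichon \cite{bic16}.

\begin{question}\label{q1}
Let $A$ and $B$ be monoidally equivalent Hopf algebras, that is, Hopf algebras whose tensor categories of comodules are equivalent. Is $\cd(A)=\cd(B)$?
\end{question}

Positive answers for cosemisimple Hopf algebras with $S^4=\id$, and under various homological hypotheses, can be found in \cite{bic16,wyz,bic22}. By recent work of Ren-Zhu \cite{rz} and Bichon \cite{bic26}, the two dimensions agree whenever both are finite. On the other hand, Zhu \cite{zhu} has found a pair with dimensions $1$ and $\infty$. The remaining problem is therefore to know when the finiteness of $\cd(B)$ forces that of $\cd(A)$.

What $A$ always inherits from $B$ is a weak form of finiteness: its trivial module embeds into a module of finite flat dimension. The same property holds when $A$ has finite Gorenstein global dimension, and in particular when $A$ is noetherian of finite injective dimension. This leads to a second question.

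\begin{question}\label{q2}
Suppose that the trivial $A$-module embeds into a module of finite flat dimension. For which Hopf algebras $A$ does it follow that $\cd(A)<\infty$?
\end{question}

For finite-dimensional $A$ the hypothesis always holds and the conclusion is semisimplicity. So Question \ref{q2} asks for infinite-dimensional forms of the theorems of Maschke and Larson-Radford \cite{lr}. The closest earlier result is that of Wu and Zhang \cite{wz}, who proved the regularity of involutory noetherian Hopf algebras in characteristic zero under polynomial identity hypotheses. The algebras considered here may have exponential growth and contain free subalgebras.

Our first result holds for any Hopf algebra (Theorem \ref{crit}). Assume that $A$ is of type $\FP_\infty$ and satisfies the hypothesis of Question \ref{q2}. If $\cd(A)=\infty$, then there is a constant $C$ such that, for every $m$, the non-projectivity of the $m$-th bar syzygy of the trivial module is already visible on elements of word length at most $Cm$.

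We next show that this cannot happen for a large class of pointed Hopf algebras, which we call generic (Definition \ref{generic}). The main requirement is that conjugation by group-like elements produces no nontrivial root of unity. Every connected Hopf algebra in characteristic zero is generic.

\begin{theorem}\label{main}
Let $A$ be a generic pointed Hopf algebra, or the enveloping algebra of a Lie algebra over an arbitrary field. Assume that $A$ is of type $\FP_{n+1}$ and that the trivial module embeds into an $A$-module of flat dimension at most $n$. Then $\cd(A)\leq n$.
\end{theorem}

Thus, among these Hopf algebras, those of type $\FP_\infty$ have equal Gorenstein and cohomological dimensions, and Question \ref{q1} has a positive answer for them, infinite values included (Corollaries \ref{gor} and \ref{moninv}). As another consequence, if a Lie algebra of type $\FP_\infty$ has finite cohomological dimension, then so does its quotient by its center (Corollary \ref{center}). The restriction on roots of unity cannot be dropped (Remark \ref{sharp}).

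The idea of showing that cycles of linear size must die in high degree comes from the recent proof of the Bass conjecture \cite{oai}, where such cycles arise from an idempotent and are killed by a geometric argument. Here they arise from the embedding of the trivial module, and they are killed algebraically. The use of such embeddings is borrowed from the theory of Gorenstein dimensions of groups \cite{bdt}, extended to Hopf algebras in \cite{rz}. The Lyndon word techniques of Section 4 go back to Radford \cite{rad79} and Kharchenko \cite{kh}.

These results are only partial answers to the two questions. We have not been able to verify our criterion for general involutory Hopf algebras or for compact quantum groups, and we prove nothing without a finiteness assumption of type $\FP$.

Section 2 fixes the notation. Section 3 contains the general finiteness criterion. In Section 4 we estimate the degrees in which the homology of a graded braided Hopf algebra can live. Theorem \ref{main} is proved in Section 5, and the applications are given in Section 6.

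\section{Preliminaries}

\subsection{Notations and conventions}
The base field $k$ is arbitrary unless otherwise stated. Hopf algebras have bijective antipode, which is automatic for pointed ones; see \cite{mon} for the general theory. Modules are left modules, tensor products of modules carry the diagonal action, and $|N|$ is the vector space underlying a module $N$. The trivial module is denoted by $k$, and the group of group-like elements of $A$ by $G(A)$.

The cohomological dimension $\cd(A)$ is the projective dimension of $k$. It coincides with the global and the Hochschild dimensions of $A$, see \cite{bic16,wyz}. We say that $A$ is of type $\FP_n$ if $k$ has a free resolution which is finitely generated in degrees $\leq n$. We say that $A$ is smooth if it is of type $\FP_\infty$ and $\cd(A)<\infty$.

For any module $Y$, the module $A\otimes Y$ is free. Hence $P\otimes Y$ is projective if $P$ is projective and, by Lazard's theorem, flat if $P$ is flat.

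\subsection{Bar syzygies}
For a module $N$ we put
$$TN=\ker\left(A\otimes |N|\longrightarrow N\right), \qquad Z_m=T^mk.$$
Thus $T$ is a functor, and $Z_m$ is an $m$-th syzygy of $k$. For modules $N$ and $Y$, the map
\begin{align*}
A\otimes |N\otimes Y|&\longrightarrow (A\otimes |N|)\otimes Y\\
a\otimes x\otimes y&\longmapsto a_{(1)}\otimes x\otimes a_{(2)}y
\end{align*}
is a module isomorphism, with inverse $a\otimes x\otimes y\mapsto a_{(1)}\otimes x\otimes S(a_{(2)})y$. It commutes with the two surjections onto $N\otimes Y$, so it restricts to an isomorphism $T(N\otimes Y)\simeq TN\otimes Y$. By iteration we get isomorphisms
\begin{equation}\label{kappa}
\kappa_m: T^m(N\otimes Y)\longrightarrow T^mN\otimes Y.
\end{equation}

\subsection{Filtrations}
Unless otherwise stated, filtrations are increasing, exhaustive and indexed by $\mathbb N$.

\begin{definition}
An algebra filtration $(F_dA)$ of a Hopf algebra $A$ is said to be admissible if $\Delta(F_dA)\subset F_dA\otimes A$ for all $d$.
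\end{definition}

For example, the word length filtration relative to a generating subcoalgebra is admissible. Fix an admissible filtration, and let $N$ be a filtered module. We filter $A\otimes |N|$ by the subspaces $\sum_i F_iA\otimes F_{d-i}N$, and we give $TN$ the induced filtration. If $Y$ is any module, we filter $N\otimes Y$ by the subspaces $F_dN\otimes Y$; admissibility ensures that this is a filtered module. The trivial module is filtered by $F_0k=k$, and this defines a filtration on each $Z_m$.

A map $f$ between filtered modules has degree $\leq C$ if $f(F_d)\subset F_{d+C}$ for all $d$. In that case $Tf$ and $f\otimes\id_Y$ have degree $\leq C$ as well. By admissibility, the maps $\kappa_m$ have degree $\leq 0$.

\section{A criterion for finite cohomological dimension}

In this section $A$ is an arbitrary Hopf algebra.

\subsection{Short syzygies}

\begin{definition}\label{defS}
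An admissible filtration of $A$ has property $(S)$ if for every $C\in\mathbb N$ there exist $m\geq 1$ and an endomorphism $\pi$ of the module $Z_m$ which factors through a projective module and is the identity on $F_{Cm}Z_m$.
\end{definition}

If $\cd(A)$ is finite, then $Z_m$ is projective for large $m$, so every admissible filtration has property $(S)$. The next result is a converse.

\begin{theorem}\label{crit}
Let $A$ be a Hopf algebra of type $\FP_{n+1}$ whose trivial module embeds into a module $E$ of flat dimension at most $n$. If some admissible filtration of $A$ has property $(S)$, then $\cd(A)\leq n$.
\end{theorem}

\begin{proof}
Choose an exact sequence
$$0\to\Omega\to P_{n-1}\to\cdots\to P_0\to k\to 0$$
with the $P_i$ free and $\Omega$ finitely presented (take $\Omega=k$ if $n=0$). It is enough to show that $\Omega$ is flat. Tensoring the sequence with $E$ shows that $\Omega\otimes E$ is flat.

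Call a module map $f$ a $\Tor$-equivalence if $\Tor_i^A(M,f\otimes\id_Y)$ is bijective for all $i\geq1$, all right modules $M$ and all modules $Y$. Such maps are stable under composition and under $-\otimes\id_Y$. They are also stable under $T$, because of the natural isomorphisms
$$\Tor_i^A(M,TN\otimes Y)\simeq\Tor_{i+1}^A(M,N\otimes Y),\qquad i\geq 1.$$

We first construct a $\Tor$-equivalence $c:\Omega\to T\Omega\otimes J$, where $J=E/k$. Put $X=\Omega\otimes J$. Since $\Omega$ is finitely presented and $\Omega\otimes E$ is flat, the inclusion $\Omega\to\Omega\otimes E$ factors through a finitely generated free module $L$. Consider the three exact sequences
\begin{gather*}
0\to\Omega\to L\to L/\Omega\to0,\\
0\to\Omega\to\Omega\otimes E\to X\to0,\\
0\to TX\to A\otimes|X|\to X\to0.
\end{gather*}
The first one maps to the second, by the identity on $\Omega$ and some map $u:L/\Omega\to X$. Since $L$ is free, $u$ also lifts to a morphism from the first sequence to the third; let $c':\Omega\to TX$ be its left component. After tensoring with a module $Y$, the three middle terms are flat. The first morphism then shows that $\Tor^A_{i+1}(M,u\otimes\id_Y)$ is bijective for $i\geq1$, and the second shows that $\Tor_i^A(M,c'\otimes\id_Y)$ is bijective. We put $c=\kappa_1c'$.

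Let $\Omega_0$ be a finite-dimensional generating subspace of $\Omega$, and put $F_d\Omega=F_dA\cdot\Omega_0$. There is an integer $C$ such that $c(\Omega_0)\subset F_C(T\Omega\otimes J)$. Since $c$ is $A$-linear, it has degree $\leq C$.

We now iterate. Put $c_1=c$, and let $c_{m+1}$ be the composite
$$\Omega\xrightarrow{\ c_m\ }T^m\Omega\otimes J^{\otimes m}\xrightarrow{T^mc\otimes\id}T^m(T\Omega\otimes J)\otimes J^{\otimes m}\xrightarrow{\kappa_m\otimes\id}T^{m+1}\Omega\otimes J^{\otimes (m+1)}.$$
By induction, $c_m$ is a $\Tor$-equivalence of degree $\leq Cm$. The canonical isomorphism $\Omega\to k\otimes\Omega$ has degree $\leq0$, so \eqref{kappa} gives an isomorphism $T^m\Omega\to Z_m\otimes\Omega$ of degree $\leq 0$. We obtain, for every $m\geq 1$, a $\Tor$-equivalence
$$f_m:\Omega\longrightarrow Z_m\otimes Y_m,\qquad Y_m=\Omega\otimes J^{\otimes m},$$
such that $f_m(\Omega_0)\subset F_{Cm}Z_m\otimes Y_m$.

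Take $m$ and $\pi$ as in Definition \ref{defS}. The module maps $f_m$ and $(\pi\otimes\id)f_m$ agree on $\Omega_0$, so they are equal. Hence $f_m$ factors through a projective module. For every right module $M$, the map $\Tor_1^A(M,f_m)$ is then both zero and bijective. It follows that $\Omega$ is flat.
\end{proof}

\subsection{Passing to the associated graded algebra}
Given an admissible filtration, we view $k$ as a graded $\gr A$-module concentrated in degree $0$. In this subsection and in Section 5, $\Hom$ and $\Ext$ over a graded algebra are taken in the category of graded modules with degree-preserving maps.

\begin{proposition}\label{graded}
Let $A$ be endowed with an admissible filtration. Assume that for every $C\in \mathbb N$ there exists $m\geq1$ such that $\Ext^m_{\gr A}(k,N)=0$ whenever $N$ is a graded module concentrated in a single degree $j\leq Cm$. Then the filtration has property $(S)$.
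\end{proposition}

\begin{proof}
Let $\widetilde A=\bigoplus_dF_dA\,t^d$ be the Rees algebra, and write $\widetilde N$ for the Rees module of a filtered module $N$. A basis of $N$ adapted to the filtration shows that the Rees module of $A\otimes|N|$ is graded free. It maps onto $\widetilde N$, with kernel $\widetilde{TN}$. Thus $\widetilde Z_m\subset \widetilde P_{m-1}$ is the $m$-th syzygy in a graded free resolution $\widetilde P_\bullet$ of $\widetilde k=k[t]$.

Since $t$ acts injectively on $\widetilde P_\bullet$ and on $k[t]$, the complex $\widetilde P_\bullet/t\widetilde P_\bullet$ is a free resolution of $k$ over $\gr A$. Hence
$$\Ext^m_{\widetilde A}(\widetilde k,N)\simeq\Ext^m_{\gr A}(k,N)$$
for every graded module $N$ killed by $t$.

Given $C$, choose $m$ as in the statement, and let $Q$ be the quotient of $\widetilde Z_m$ by its part of degree $>Cm$. It has a finite filtration whose factors are each concentrated in one degree $\leq Cm$, and so are killed by $t$. Therefore $\Ext^m_{\widetilde A}(\widetilde k,Q)=0$. This means that the surjection $\widetilde Z_m\to Q$ extends to $\widetilde P_{m-1}$. The extension lifts to a graded map $\widetilde P_{m-1}\to\widetilde Z_m$, and the restriction of this lift to $\widetilde Z_m$ is the identity in degrees $\leq Cm$. Setting $t=1$ gives the required endomorphism $\pi$.
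\end{proof}

\section{Homology of graded braided Hopf algebras}

Let $R=\bigoplus_{j\geq 0}R_j$ be a graded algebra with $R_0=k$. We put
$$t_p(R)=\inf\{j:\ \Tor_p^R(k,k)_j\neq0\}\in\mathbb N\cup\{\infty\},$$
and we say that $R$ has \emph{superlinear homology} if $t_p(R)/p\to\infty$ as $p\to\infty$.

\subsection{Lyndon obstructions}
Let $X$ be a totally ordered alphabet whose letters have positive degrees, with finitely many letters in each degree. Words are ordered lexicographically. We write $u\prec v$ if there is a position at which $u$ and $v$ have different letters and, at the first such position, the letter of $u$ is the smaller one. The relation $\prec$ is transitive and irreflexive. For two words of the same degree, $u<v$ is equivalent to $u\prec v$.

A nonempty word $l$ is a Lyndon word if $l\prec v$ for every nonempty proper suffix $v$ of $l$. Every nonempty word has a unique factorization $w=l_1^{n_1}\cdots l_s^{n_s}$ with $l_1>\cdots>l_s$ Lyndon words. We shall use the following theorem of Radford \cite{rad79}, see \cite[Theorem 6.1]{reu}.

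\begin{quote}
Every shuffle of the $n_1+\cdots+n_s$ Lyndon factors of $w$ gives a word $\leq w$, and exactly $n_1!\cdots n_s!$ shuffles give $w$.
\end{quote}
The shuffles that give $w$ are therefore precisely those that permute equal factors as blocks.

Let $\mathfrak a\subset k\langle X\rangle$ be a proper homogeneous ideal. A word is reducible if it is the smallest word occurring in some nonzero homogeneous element of $\mathfrak a$, and normal otherwise. These are the usual notions for the monomial order given by the degree and then by the opposite of the lexicographic order. An obstruction is a reducible word all of whose proper subwords are normal.

Resolutions attached to Lyndon obstructions were studied by Gateva-Ivanova and Fl\o ystad \cite{gf}. We need the following estimate.

\begin{lemma}\label{anick}
If all obstructions are Lyndon words, then $R=k\langle X\rangle/\mathfrak a$ has superlinear homology.
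\end{lemma}

\begin{proof}
After discarding the reducible letters, we may use Anick's resolution \cite{an}. It shows that if $p\geq2$ and $\Tor^R_p(k,k)_j\neq0$, then there is a word of degree $j$ containing obstructions $o_1,\dots,o_{p-1}$ at positions $[a_i,b_i]$ such that
$$a_i<a_{i+1}\leq b_i<b_{i+1}\qquad\text{and}\qquad b_i<a_{i+2}.$$
The overlap of $o_i$ and $o_{i+1}$ is a nonempty proper suffix of the Lyndon word $o_i$, and it is a prefix of $o_{i+1}$. Hence $o_i\prec o_{i+1}$, and the words $o_i$ are pairwise distinct.

Each position belongs to at most two of the intervals $[a_i,b_i]$. So if $\nu(\ell)$ is the finite number of words of degree $<\ell$, we have
$$2j\geq\sum_i\deg(o_i)\geq \ell\,(p-1-\nu(\ell)).$$
Thus $\liminf_p t_p(R)/p\geq \ell/2$ for every $\ell$.
\end{proof}

\subsection{Braided Hopf algebras}
Recall that a Yetter-Drinfeld module over a group $G$ is a $G$-module $V$ with a grading $V=\bigoplus_{h\in G}V^h$ such that $gV^h=V^{ghg^{-1}}$. The braiding sends $v\otimes v'$ to $hv'\otimes v$ for $v\in V^h$. We denote the resulting category by $\yd_G$.

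\begin{proposition}\label{superlinear}
Assume that $k$ is algebraically closed of characteristic zero. Let $R$ be a graded Hopf algebra in $\yd_G$, with $R_0=k$ and with finite-dimensional homogeneous components. Suppose that the eigenvalues of the elements of $G$ on $R$ generate a torsion-free subgroup $\Lambda\subset k^\times$. Then $R$ has superlinear homology.
\end{proposition}

The second half of the proof is the shuffle form of Kharchenko's argument \cite{kh}, as in \cite{le}. See also \cite{zsl} for ordinary graded Hopf algebras.

\begin{proof}
An element $g\in G$ permutes the finitely many nonzero spaces $R_j^h$. A cycle of length $r>1$ would produce two eigenvalues of $g$ whose ratio is a primitive $r$-th root of unity. Hence $R^h=0$ unless $h$ is central. Replacing $G$ by its center, we may assume that $G$ is abelian.

We first degenerate $R$ to a primitively generated algebra. For each $j\geq1$, choose an ordered basis of $R_j$ whose elements $x$ lie in components $R^{g_x}$, and such that
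$$gx\in\chi_x(g)x+\operatorname{span}(\text{earlier basis elements}),\qquad g\in G,$$
for some characters $\chi_x:G\to\Lambda$. Let $X$ be the union of these bases. Give $x\in X$ the real weight $\omega(x)=\deg(x)^2+\eta(x)$, where $\eta(x)\in[0,1)$ is strictly increasing along each basis. Filter $R$ by the spans of the products of elements of $X$ of total weight $\leq s$. This is an algebra filtration by graded Yetter-Drinfeld submodules, and it is finite in each degree.

If $\deg(x)=j$, then $\Delta(x)-x\otimes1-1\otimes x$ is a combination of tensors $y\otimes z$, with $y,z\in X$ of degrees $i$ and $j-i$, where $0<i<j$. For such a tensor,
$$\omega(y)+\omega(z)<i^2+(j-i)^2+2\leq j^2\leq\omega(x).$$
So $\Delta$ is filtered, and the associated graded object $R'$ is a braided bialgebra generated by primitive elements. More precisely $R'=k\langle X\rangle/\mathfrak a$, where $k\langle X\rangle$ has primitive generators and the diagonal braiding with coefficients $q_{xy}=\chi_y(g_x)\in\Lambda$, and where $\mathfrak a$ is a homogeneous ideal and coideal. Filtering the bar complex gives $t_p(R)\geq t_p(R')$. Fix a total order on $X$. By Lemma \ref{anick}, it remains to show that the obstructions of $\mathfrak a$ are Lyndon words.

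Identify the graded dual of $k\langle X\rangle$ with the span of the words, and let $*$ be the product dual to $\Delta$. For words $u_1,\dots,u_r$, the product $u_1*\cdots*u_r$ is the sum of their shuffles, each multiplied by a product of scalars $q_{xy}$, one for each pair of letters whose order has been reversed. Since $\mathfrak a$ is a coideal, $\mathfrak a^\perp$ is stable under $*$.

A word is normal if and only if it is the largest word of a nonzero homogeneous element of $\mathfrak a^\perp$. Indeed, if $w$ were the smallest word of $a\in\mathfrak a$ and the largest word of $f\in\mathfrak a^\perp$, we would have $\langle f,a\rangle\neq0$. So in degree $j$ these two sets of words are disjoint. Their cardinalities are $\dim\mathfrak a_j$ and $\dim\mathfrak a_j^\perp$, hence they are complementary.

Suppose that an obstruction $w=l_1^{n_1}\cdots l_s^{n_s}$ is not a Lyndon word. Its Lyndon factors are proper subwords, so they are normal. Choose homogeneous elements $f_i\in\mathfrak a^\perp$ of the form $l_i+(\text{smaller words})$, and put
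$$f=f_1^{*n_1}*\cdots*f_s^{*n_s}\in\mathfrak a^\perp.$$
Consider a shuffle occurring in $f$ in which some factor $l_i$ has been replaced by a smaller word. Read it up to the first letter at which one of the factors departs from the corresponding $l_i$. This shows that it is $\prec$ some shuffle of the Lyndon factors of $w$, and so it is $<w$. By Radford's theorem, all words occurring in $f$ are therefore $\leq w$, and the coefficient of $w$ is
$$\prod_{i=1}^s\ \sum_{\sigma\in S_{n_i}}q_i^{\operatorname{inv}(\sigma)}=\prod_{i=1}^s\prod_{r=1}^{n_i}\left(1+q_i+\cdots+q_i^{r-1}\right).$$
Here $q_i\in\Lambda$ is the product of the $q_{xy}$, with $x$ and $y$ each running through the letters of $l_i$. Either $q_i=1$ or $q_i$ is not a root of unity, and $k$ has characteristic zero, so this coefficient is nonzero. Thus $w$ is normal, a contradiction.
\end{proof}

\section{Pointed Hopf algebras}

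\begin{definition}\label{generic}
A pointed Hopf algebra $A$ over an algebraically closed field of characteristic zero is said to be generic if the following conditions hold.
\begin{enumerate}
\item The conjugation action of $G(A)$ on $A$ is locally finite, and its eigenvalues generate a torsion-free subgroup of $k^\times$.
\item Every finitely generated subgroup $G\subset G(A)$ satisfies $\cd(kG)<\infty$.
\end{enumerate}
\end{definition}

The second condition is automatic if $G(A)$ is abelian. Connected Hopf algebras are generic. So is any Hopf algebra generated by an abelian group $G$ of group-like elements and by skew-primitive elements $x_i$ with $gx_ig^{-1}\in q^{\mathbb Z}x_i$ for all $g\in G$, provided $q$ is not a root of unity, whatever the other relations are.

\begin{lemma}\label{fg}
Let $A$ be a pointed Hopf algebra of type $\FP_1$. Then the algebra $A$ and the group $G(A)$ are finitely generated.
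\end{lemma}

\begin{proof}
Choose a finite-dimensional subcoalgebra $D$ which contains generators of the left ideal $A^+=\ker\varepsilon$, and whose set of group-like elements is stable under inversion. Let $A'$ be the subalgebra generated by $D$. The coradical of $A'$ is generated by that of $D$ \cite[Chapter 5]{mon}. So the group-like elements of $A'$ form a finitely generated group, and $A'$ is a Hopf subalgebra. A pointed Hopf algebra is free over its Hopf subalgebras \cite{rad77}, hence $A'$ is the subalgebra of coinvariants of $A\to A/AA'^+$ \cite[Theorem 1]{tak}. Since $AA'^+=A^+$, we get $A'=A$.
\end{proof}

\begin{proposition}\label{pointedS}
A generic pointed Hopf algebra of type $\FP_1$ has an admissible filtration with property $(S)$.
\end{proposition}

\begin{proof}
Put $G=G(A)$. By Lemma \ref{fg}, the number $e=\cd(kG)$ is finite, and $A$ is generated by a finite-dimensional subcoalgebra $D$. Since $G$ acts locally finitely by coalgebra automorphisms, we may assume that $D$ is stable under conjugation by $G$. The terms $D_j$ of its coradical filtration are then stable as well. Put
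$$F_dA=\sum kG\cdot D_{j_1}\cdots D_{j_r},$$
where the sum runs over $r\geq0$ and $j_1,\dots,j_r\geq1$ with $j_1+\cdots+j_r\leq d$. This is an algebra filtration with $F_0A=kG$, and each $F_dA$ is a finitely generated $kG$-module. Moreover
$$\Delta(F_dA)\subset\sum_iF_iA\otimes F_{d-i}A.$$
In particular the filtration is admissible, and $\gr A$ is a graded Hopf algebra with degree zero part $kG$. By \cite{rad85} we have $\gr A=R\#kG$, where $R$ is a graded Hopf algebra in $\yd_G$ on which $G$ acts by conjugation. We have $R_0=k$, and each $R_d$ is finite-dimensional because $R_d\otimes kG$ is finitely generated over $kG$. By Proposition \ref{superlinear}, $R$ has superlinear homology.

For graded $\gr A$-modules $P$ and $N$ we have $\Hom_{\gr A}(P,N)=\Hom_R(P,N)^G$. If $P$ is free, then it is free over $R$, and the $G$-module $\Hom_R(P,N)$ is coinduced. This gives a spectral sequence
$$H^i(G,\Ext_R^p(k,N))\Longrightarrow\Ext^{i+p}_{\gr A}(k,N).$$
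If $N$ is concentrated in degree $j$, then $\Ext^p_R(k,N)\simeq\Hom_k(\Tor_p^R(k,k)_j,N)$.

Given $C$, choose $m>e$ so large that $t_p(R)>Cm$ for $m-e\leq p\leq m$. Then for $j\leq Cm$ all the terms with $i+p=m$ vanish, and Proposition \ref{graded} applies.
\end{proof}

For enveloping algebras the argument is simpler, and it works in any characteristic.

\begin{proposition}\label{lieS}
If $\g$ is a finitely generated Lie algebra over an arbitrary field, then $U(\g)$ has an admissible filtration with property $(S)$.
\end{proposition}

\begin{proof}
Let $V\subset\g$ be a finite-dimensional generating subspace. The filtration $F_dU(\g)=(k+V)^d$ is admissible. Filter $\g$ by the spans $\g_d$ of the brackets of length $\leq d$ in elements of $V$. The Poincar\'e-Birkhoff-Witt theorem gives $\gr U(\g)=U(\gr\g)$. The graded space $\Tor_p^{U(\gr\g)}(k,k)$ is a subquotient of $\bigwedge^p(\gr\g)$, which vanishes in degrees $<\ell\,(p-\dim\g_{\ell-1})$ for every $\ell\geq 1$. So $\gr U(\g)$ has superlinear homology, and we conclude by Proposition \ref{graded}.
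\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{fg}, the algebra $A$ is finitely generated. If $A=U(\g)$, it follows from the Poincar\'e-Birkhoff-Witt theorem that $\g$ is finitely generated. So Proposition \ref{pointedS} or Proposition \ref{lieS} provides an admissible filtration with property $(S)$, and Theorem \ref{crit} gives $\cd(A)\leq n$.
\end{proof}

\section{Applications}

Let $\mathcal P$ be the class formed by the generic pointed Hopf algebras and the enveloping algebras of Lie algebras.

\subsection{Gorenstein Hopf algebras}

\begin{corollary}\label{gor}
If $A\in\mathcal P$ is of type $\FP_\infty$, then its Gorenstein global dimension is equal to $\cd(A)$. If $A\in\mathcal P$ is noetherian, then its injective dimension is equal to $\cd(A)$.
\end{corollary}

\begin{proof}
Both dimensions are at most $\cd(A)$. Suppose that the one under consideration is a finite number $n$. Then every injective module has flat dimension at most $n$: see \cite{bm} in the first case and \cite{iw} in the second. We apply Theorem \ref{main} to the injective hull of $k$.
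\end{proof}

In particular, within $\mathcal P$, the Brown-Goodearl conjecture that noetherian Hopf algebras have finite injective dimension is equivalent to the statement that they are smooth.

\subsection{Monoidal invariance}
The first statement holds for arbitrary Hopf algebras. It shows that property $(S)$ is the only obstruction to the invariance of smoothness.

\begin{theorem}\label{mongen}
Let $A$ and $B$ be monoidally equivalent Hopf algebras, with $B$ smooth. The following assertions are equivalent.
\begin{enumerate}
\item $A$ is smooth and $\cd(A)=\cd(B)$.
\item Some admissible filtration of $A$ has property $(S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have already noted that (1) implies (2). Assume (2).

We first check that $A$ is of type $\FP_\infty$, by the method of \cite{bic13}. For this step we use right modules, which is harmless since the antipodes are bijective. A Yetter-Drinfeld module over $B$ that is finitely generated as a module is generated by a finite-dimensional subcomodule $V$. It is thus a quotient of the free Yetter-Drinfeld module $V\boxtimes B$, whose underlying module is free of rank $\dim V$. Using Schanuel's lemma inductively, we obtain a resolution of $k$ by objects $V_i\boxtimes B$ with each $V_i$ finite-dimensional. By \cite[Theorem 4.1]{bic13}, a tensor equivalence $\Theta$ from $B$-comodules to $A$-comodules induces a tensor equivalence between the categories of Yetter-Drinfeld modules that sends $V\boxtimes B$ to $\Theta(V)\boxtimes A$. The $\Theta(V_i)$ are finite-dimensional, and the claim follows.

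By \cite{sch} there exists an $A$-$B$-bi-Galois object $E$. Since $\cd(B)$ is finite, the Hochschild dimension of $E$ is equal to $\cd(B)$ \cite[Theorem 3.2]{bic26}. The Miyashita-Ulbrich action defines an exact functor from $E$-bimodules to $A$-modules which preserves projectives \cite[Proposition 3.1]{bic26}. Hence $E$ is an $A$-module of projective dimension at most $\cd(B)$, and $k1\subset E$ is a trivial submodule. Theorem \ref{crit} shows that $\cd(A)$ is finite. Finally, monoidally equivalent Hopf algebras of finite cohomological dimensions have the same dimension \cite{rz,bic26}.
\end{proof}

\begin{corollary}\label{moninv}
Let $A\in\mathcal P$, and let $B$ be a Hopf algebra monoidally equivalent to $A$.
\begin{enumerate}
\item If $B$ is smooth, then $A$ is smooth and $\cd(A)=\cd(B)$.
\item If $B\in\mathcal P$ and one of $A$, $B$ is of type $\FP_\infty$, then $\cd(A)=\cd(B)$ in $\mathbb N\cup\{\infty\}$.
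\end{enumerate}
\end{corollary}

\begin{proof}
The first step of the previous proof shows that type $\FP_\infty$ is a monoidal invariant. So (1) follows from Theorem \ref{mongen} and the results of Section 5. For (2), if one of the two dimensions is finite, we apply (1), exchanging $A$ and $B$ if necessary.
\end{proof}

\subsection{Central quotients}
A hypersurface in a smooth algebra is in general only Gorenstein. In the class $\mathcal P$ it is again smooth.

\begin{corollary}\label{hyper}
Let $A$ be a smooth Hopf algebra, and let $z\in A$ be a central non-zero-divisor that generates a Hopf ideal. If $\bar A=A/zA$ belongs to $\mathcal P$, then $\bar A$ is smooth and $\cd(\bar A)=\cd(A)-1$.
\end{corollary}

\begin{proof}
The $A$-module $\bar A$ is of type $\FP_\infty$. So if an $\bar A$-module is of type $\FP_\infty$ over $A$, the same holds for the kernel of any surjection onto it from a finitely generated free $\bar A$-module. Starting from $k$, we see by induction that $\bar A$ is of type $\FP_\infty$.

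Put $n=\cd(A)$. Let $I$ be an injective $A$-module containing $k$, and let $E=\{x\in I:\ zx=0\}$. We have $k\subset E$ and $zI=I$. If $P_\bullet$ is a projective resolution of $I$ of length $n$, then $P_\bullet/zP_\bullet$ is a complex of projective $\bar A$-modules whose only nonzero homology is $E$, in degree $1$. Its first differential is surjective, hence split, so $E$ has projective dimension at most $n-1$ over $\bar A$. Theorem \ref{main} gives $\cd(\bar A)\leq n-1$. The opposite inequality holds because $\bar A$ has projective dimension at most $1$ over $A$.
\end{proof}

\begin{corollary}\label{center}
Let $\g$ be a Lie algebra over an arbitrary field, of type $\FP_\infty$ and of finite cohomological dimension. Let $\mathfrak z$ be its center. Then $\g/\mathfrak z$ is of type $\FP_\infty$ and
$$\cd(\g/\mathfrak z)=\cd(\g)-\dim\mathfrak z.$$
\end{corollary}

\begin{proof}
Apply Corollary \ref{hyper} successively to linearly independent elements of $\mathfrak z$. The dimension drops by one at each step, so the process exhausts $\mathfrak z$ after at most $\cd(\g)$ steps.
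\end{proof}

\begin{rem}\label{sharp}
Roots of unity have to be excluded. Let $A$ be generated by a group-like element $g^{\pm1}$ and an element $x$, with $gx=-xg$ and $\Delta(x)=x\otimes1+g\otimes x$. It is smooth of dimension $2$, and $x^2$ is a central non-zero-divisor that generates a Hopf ideal. The quotient is free over $k[x]/(x^2)$, so it has infinite cohomological dimension. By the proof of Corollary \ref{hyper}, it satisfies all the assumptions of Theorem \ref{main} except genericity. Similarly, the connected Hopf algebra $k[x]/(x^p)$ shows that, in characteristic $p$, Theorem \ref{main} does not extend from enveloping algebras to all connected Hopf algebras.
\end{rem}

\end{document}
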